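I fell short of settling an open problem outright. The paper below proves a new special case of the O(G) and bunchy factor conjectures, which remain open in general.

```latex
\documentclass[11pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Road colouring over an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $O(G)$ conjecture of Ashley, Marcus, and Tuncel and the bunchy factor
conjecture of MacDonald extend the road colouring theorem to graphs whose
out-degree is not constant. Both are proved for a class of graphs which
contains every strongly connected graph whose transfer matrices over its
minimal right-resolving factor have no zero columns and are aperiodic along
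every circuit. The factor is arbitrary, and the matrices need not be
irreducible. The conjectures remain open in general.
\end{abstract}

\maketitle

%------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------

Given a strongly connected aperiodic graph of constant out-degree, Adler,
Goodwyn, and Weiss asked whether its edges can be coloured so as to produce
a synchronizing automaton \cite{agw}. In \cite{trahtman} Trahtman showed
that they can, using an inductive scheme of Culik, Karhum\"aki, and Kari
\cite{ckk}. A colouring is the same thing as a right resolver onto a graph
with one vertex. When the out-degree of a graph $G$ varies, the part of the
one-vertex graph is played by the minimal right-resolving factor $M(G)$.

In their classification of one-sided Markov chains \cite{amt}, Ashley,
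Marcus, and Tuncel raised what is now called the $O(G)$ conjecture: every
strongly connected graph has a unique minimal synchronizing factor. In
\cite{macdonald} MacDonald conjectured that every strongly connected graph
has a bunchy synchronizing factor, and showed that this implies the $O(G)$
conjecture. Both statements hold when $M(G)$ is a single cycle with multiple
edges, by the periodic form of Trahtman's theorem \cite{bp,bf,macdonald}, and
when $G$ is almost bunchy \cite{macdonald}. Morrison \cite{morrison}
treated weakly almost bunchy graphs and, following Kari's work on Eulerian
graphs \cite{kari}, proved the bunchy factor conjecture for bi-resolving
graphs.

In this paper we prove a road colouring theorem over an arbitrary base graph
$H$. Suppose that $G$ is strongly connected and has a right resolver onto
$H$. We show that it has a synchronizing one, provided that no transfer
matrix between adjacent fibres has a zero column and that no circuit of $H$
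has a transfer matrix with an eigenvalue of modulus one other than $1$
(Corollary~\ref{cor-spectral}). For a base with one vertex this is exactly
Trahtman's theorem. Under a weaker hypothesis, which concerns only the
vertices at which $G$ branches, we obtain both conjectures
(Corollary~\ref{cor-conj}). We do not settle either conjecture for all
graphs, and we do not claim that our class contains those of
\cite{morrison}.

There are two obstacles to applying Trahtman's theorem to the part of $G$
which lies over a circuit of $H$. First, this part may have many components,
and a pair of vertices which is stable within one of them need not be stable
in $G$. In Section~\ref{sec-selections} we examine how the heights of
Trahtman's trees can vary, and in Section~\ref{sec-amalgamations} we combine
this with the amalgamations of Williams \cite{williams} to handle all the
components at once.

Second, a circuit may visit a vertex of $H$ several times, and the colours
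used on different visits cannot be chosen independently. In
Section~\ref{sec-circuits} we find a circuit on which the choices at
repeated vertices can be fixed in advance. The main results follow in
Section~\ref{sec-factors}. In Section~\ref{sec-examples} we give examples
and describe what is left open.

%------------------------------------------------------------------------
\section{Preliminaries}
%------------------------------------------------------------------------

All graphs are finite, directed, and without sinks. Loops and multiple edges
are allowed. A \emph{source} is a vertex with no incoming edge, and a
\emph{fork} is a vertex with at least two distinct successors. A
\emph{cycle} is a closed path with no repeated vertex, and cycles are
\emph{disjoint} if they have no common vertex. A \emph{terminal component}
is a strongly connected component which no edge leaves. The \emph{period} of
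a strongly connected graph is the greatest common divisor of the lengths of
the closed paths at any one of its vertices. If the period is $m$, there is a
function from the vertices to $\mathbf Z/m$ which increases by $1$ along
every edge.

A \emph{right resolver} $G\to H$ is a surjective graph homomorphism which
maps the edges leaving each vertex bijectively onto the edges leaving its
image. When the vertex map $\pi$ of a right resolver has been fixed, we say
that $G$ \emph{lies over} $H$, and we call $V_i=\pi^{-1}(i)$ the
\emph{fibre} over $i$. If $H$ has $m_{ij}$ edges from $i$ to $j$, then each
$x\in V_i$ has $m_{ij}$ edges into $V_j$. For $m_{ij}>0$ the \emph{transfer
matrix} $P_{ij}$ is the stochastic $V_i\times V_j$ matrix whose $(x,y)$
entry is the number of edges from $x$ to $y$, divided by $m_{ij}$. We say
that $G$ is \emph{bunchy over} $H$ if no vertex has two distinct successors
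in the same fibre.

A \emph{colouring} is any right resolver with vertex map $\pi$. It is
specified by matching the edges from $x$ into $V_j$ with the edges from
$\pi(x)$ to $j$, independently for each $x$ and $j$. Given a colouring, a
path $w$ in $H$ which starts at $\pi(x)$ lifts uniquely to a path starting
at $x$, whose endpoint we denote by $xw$. Two vertices $x,y$ of a fibre
\emph{can be merged} if $xw=yw$ for some $w$. They are \emph{stable} if $xw$
and $yw$ can be merged for every $w$. A \emph{stable pair} consists of two
distinct stable vertices. The colouring is \emph{synchronizing} if any two
vertices in the same fibre can be merged, and $H$ is then a
\emph{synchronizing factor} of $G$. A synchronizing factor is \emph{minimal}
if it has no synchronizing factor with fewer vertices.

By \cite{amt} (see also \cite{macdonald}), every graph $G$ has a
right-resolving factor $M(G)$ which is a right-resolving factor of all the
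others, and all right resolvers $G\to M(G)$ have the same vertex map. In
particular $M(K)=M(G)$ for every right-resolving factor $K$ of $G$. The graph
$G$ is \emph{bunchy} if it is bunchy over $M(G)$.

The next two lemmas are standard. See \cite{ckk,trahtman} for a base with one
vertex and \cite{macdonald} for the general setting.

\begin{lem}\label{lem-quotient}
A composition of synchronizing right resolvers is synchronizing. A colouring
$G\to H$ with a stable pair is a composition of right resolvers
$G\to K\to H$, where the first is synchronizing and $K$ has fewer vertices
than $G$.
\end{lem}

\begin{proof}
To merge two vertices under a composition, first merge their images in the
middle graph and then merge the resulting vertices.

Stability is an equivalence relation, and it is preserved by the maps
$x\mapsto xe$. Let $K$ have the classes $[x]$ as vertices, with one edge from
$[x]$ to $[xe]$ for each edge $e$ leaving $\pi(x)$. Paths in $K$ from $[x]$
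correspond to paths in $H$ from $\pi(x)$, so the natural right resolver
$G\to K$ is synchronizing.
\end{proof}

Fix a colouring, and let $r$ be the least cardinality of a set of the form
$V_iw$. The sets of this form with $r$ elements are the \emph{minimal
images}. If $A$ is a minimal image, then so is every $Aw$. Hence no two
distinct elements of $A$ can be merged.

\begin{lem}\label{lem-images}
If $G$ is strongly connected, then every vertex belongs to a minimal image.
If two minimal images in the same fibre have symmetric difference $\{x,y\}$
with $x\ne y$, then $x,y$ is a stable pair.
\end{lem}

\begin{proof}
An element of a minimal image can be carried to any vertex, which proves the
first statement. Let $A\ni x$ and $A'\ni y$ be the two images, contained in
$V_j$, and let $w$ start at $j$. Since $H$ is strongly connected, there is
$w'$ with $|V_jww'|=r$. Both $A$ and $A'$ are mapped bijectively onto this
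set, and they share $r-1$ elements. Thus $xww'=yww'$.
\end{proof}

%------------------------------------------------------------------------
\section{Selections}\label{sec-selections}
%------------------------------------------------------------------------

A \emph{selection} of a graph $D$ is a function $f$ which sends every vertex
to one of its successors. A vertex is \emph{cyclic} if it is periodic under
$f$. The \emph{height} of $x$ is the least $j\ge0$ for which $f^j(x)$ is
cyclic, and the \emph{height} of $f$ is the greatest height of a vertex.

The idea of obtaining a stable pair from a selection with a unique highest
tree is Trahtman's \cite{trahtman}. We first observe that such a selection
exists as soon as the height is not constant.

\begin{lem}\label{lem-top}
Suppose that the selections of $D$ do not all have the same height, and let
$L$ be the greatest height. Then there is a selection $f$ of height $L$ such
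that $f^{L-1}$ is constant on the vertices of height $L$.
\end{lem}

\begin{proof}
Any selection can be changed into any other one vertex at a time. So there
are selections $f$ of height $L$ and $g$ of height less than $L$ which differ
at a single vertex $z$. Let $x$ have $f$-height $L$. Its $f$-orbit contains
$z$, since otherwise $x$ would have $g$-height $L$.

If $z$ has $f$-height $h\ge1$, then $f^{L-1}(x)=f^{h-1}(z)$, which does not
depend on $x$. Suppose that $z$ is $f$-cyclic. Then
$f^{L-1}(x)=g^{L-1}(x)$ is $g$-cyclic but not $f$-cyclic, so it lies on a
$g$-cycle through $z$. Read from $g(z)$ to $z$, this cycle is part of an
$f$-orbit, and therefore contains only one vertex of $f$-height $1$. Again
$f^{L-1}(x)$ does not depend on $x$.
\end{proof}

The proof of the first two parts of the following lemma adapts Trahtman's
case analysis.

\begin{lem}\label{lem-constant}
Suppose that $D$ has no sources and that all its selections have the same
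height $\ell\ge1$. Then
\begin{enumerate}
\item[(i)] $D$ has a cycle of length greater than $\ell$;
\item[(ii)] two distinct vertices of $D$, neither of them a fork, have the
same successor;
\item[(iii)] if $D$ is strongly connected, it has no two disjoint cycles.
\end{enumerate}
\end{lem}

\begin{proof}
For a selection $f$, choose an orbit $x_\ell,\dots,x_1,x_0$ in which $x_j$
has height $j$, and let $Z$ be the $f$-cycle through $x_0$. Choose a vertex
$z$ with an edge to $x_\ell$, and let $f^*$ be obtained from $f$ by sending
$z$ to $x_\ell$. If $z$ belonged neither to $Z$ nor to
$\{x_1,\dots,x_\ell\}$, it would have $f^*$-height $\ell+1$. This leaves two
cases.
\begin{enumerate}
\item[(a)] $z\in\{x_1,\dots,x_\ell\}$. Then $f^*$ has all the cycles of $f$
and one more.
\item[(b)] $z\in Z$. Then $f^*$ has the same cycles as $f$, except that $Z$
is replaced by a cycle $Z^*$ containing $x_0,\dots,x_\ell$.
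\end{enumerate}

First take $f$ with as many cyclic vertices as possible. Then (b) holds,
which proves (i). By maximality $Z\setminus Z^*$ has at least $\ell$
vertices. They form a path of non-cyclic vertices of $f^*$ leading to $x_0$,
so there are exactly $\ell$ of them. Thus $f^*$ also has as many cyclic
vertices as possible, and the roles of $f$ and $f^*$ are symmetric.

Let $c$ be the vertex preceding $x_0$ on $Z$, and suppose that $c$ has a
successor $c'\ne x_0$. Change $f$ by sending $c$ to $c'$. The cycles other
than $Z$ survive, and the new orbit of $x_0$ runs through all of $Z$ and then
goes to $c'$. If $x_0$ is still cyclic, its cycle properly contains $Z$,
contradicting maximality. If it is not, then $x_\ell$ has height greater than
$\ell$. Hence $c$ is not a fork. By symmetry $x_1$ is not a fork, and (ii)
follows.

Now suppose that $D$ is strongly connected and has two disjoint cycles.
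Choose $f$ with as many cycles as possible and, subject to this, as many
cyclic vertices as possible. Again (b) holds, and $\ell<|Z^*|\le|Z|$. The
selection $f$ has a second cycle $Z'$, which is disjoint from $Z\cup Z^*$.
Take a shortest path from $Z\cup Z^*$ to $Z'$. It starts at a vertex $v$ of
one of the cycles $Z$, $Z^*$. There is a selection which runs through all of
that cycle ending at $v$, follows the path, and then goes round $Z'$. Its
height is greater than $\ell$, a contradiction.
\end{proof}

%------------------------------------------------------------------------
\section{Amalgamations}\label{sec-amalgamations}
%------------------------------------------------------------------------

A \emph{ring of length $n$} is a graph $D$ whose vertices are partitioned
into layers $D_t$, $t\in\mathbf Z/n$, so that every edge goes from some
$D_t$ to $D_{t+1}$ and all vertices of $D_t$ have the same out-degree $d_t$.
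A colouring of $D$ labels the edges leaving each vertex of $D_t$ bijectively
by the letters $1,\dots,d_t$. Words then act on vertices as before. We write
$A_D$ for the vertex matrix of $D$.

Suppose that two distinct vertices $x,x'$ of one layer have equal rows in
$A_D$. We \emph{amalgamate} them by discarding the edges which leave $x'$ and
identifying $x'$ with $x$ \cite{williams}. The result is again a ring of
length $n$, and it has no sources if $D$ has none. A ring is \emph{reduced}
if no amalgamation is possible.

\begin{lem}\label{lem-lift}
Let $E$ be obtained from $D$ by $\delta\ge0$ amalgamations, and let $\theta$
be the resulting map on vertices. Then $\det(I-sA_D)=\det(I-sA_E)$. For every
colouring of $E$ there is a colouring of $D$ such that
\begin{enumerate}
\item[(i)] $\theta(xw)=\theta(x)w$ for every word $w$;
\item[(ii)] if $\theta(x)=\theta(y)$, then $xw=yw$ for every word $w$ of
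length $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction it is enough to treat $\delta=1$. Let $R$ be the 0-1 matrix of
$\theta$, and let $S$ be $A_D$ with the repeated row deleted. Then $A_D=RS$
and $A_E=SR$, which gives the equality of determinants. The edges of $E$ are
edges of $D$, and keep their colours. Colour the discarded edges so that the
two amalgamated vertices have the same image under every letter. This is
possible because their rows are equal.
\end{proof}

\begin{defn}
A colouring of a ring is \emph{isolating} if there are a vertex $x$ and words
$v,v'$, both leading from the layer of $x$ to one and the same layer, such
that $xv\ne xv'$, while $yv=yv'$ for every $y$ in the layer of $x$ which
cannot be merged with $x$.
\end{defn}

\begin{lem}\label{lem-isolating}
Let $E$ be either the ring $D$ itself or a reduced ring obtained from $D$ by
amalgamations. If the selections of $E$ do not all have the same height, then
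$D$ has an isolating colouring.
\end{lem}

\begin{proof}
Choose a selection $f$ of $E$, of height $L$, as in Lemma~\ref{lem-top}.
Colour $E$ so that in every layer the letter $1$ acts as $f$, and colour $D$
as in Lemma~\ref{lem-lift}. Let $N$ be a common multiple of the lengths of
the cycles of $f$, so that $n$ divides $N$. Choose $x$ such that $\theta(x)$
has height $L$.

The vertices $\xi=f^{L-1}(\theta(x))$ and $\xi'=f^N(\xi)$ lie in the same
layer. They are distinct, since only the second is cyclic. There is a word
$w$ of length $\delta$ with $\xi w\ne\xi'w$. This is trivial if $E=D$. If $E$
is reduced, it holds because two distinct vertices of a layer have different
rows, and are therefore kept distinct by some letter. Put
$$v=1^{L-1}w \qquad\hbox{and}\qquad v'=1^{L-1+N}w.$$
Then $xv\ne xv'$.

Let $y$ be a vertex in the layer of $x$. If $\theta(y)$ has height $L$, then
$\theta(y1^{L-1})=\xi$, so $yv=xv$. Otherwise $\theta(y1^{L-1})$ is cyclic
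and is fixed by $f^N$, so $yv=yv'$.
\end{proof}

Amalgamation may remove every fork. The next lemma is what we shall use in
that case.

\begin{lem}\label{lem-wide}
Let $Z$ be a strongly connected ring of length $n$ such that
$\det(I-sA_Z)=1-cs^n$.
\begin{enumerate}
\item[(i)] If all selections of $Z$ have the same height, then that height is
less than $n$.
\item[(ii)] If every layer of $Z$ has at least two vertices, then some
selection has height at least $n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ has no two disjoint cycles, then expanding the determinant gives
$\det(I-sA_Z)=1-\sum_C s^{|C|}$, where $C$ runs over the cycles, regarded as
sets of edges. So in this case every cycle has length $n$. Part (i) now
follows from parts (iii) and (i) of Lemma~\ref{lem-constant}.

For (ii), suppose first that $Z$ has two disjoint cycles. Join them by a
shortest path. A selection which runs through the first cycle, along the
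path, and round the second has height at least $n$.

We may therefore assume that no two cycles are disjoint and that every cycle
has length $n$. Let $T$ be the number of vertices of $Z$, and unroll $Z$ into
an acyclic graph with levels $0,\dots,T$, level $t$ being a copy of $Z_t$.
Every vertex lies on a path from level $0$ to level $T$, and every level has
at least two vertices. Hence no single vertex meets all such paths. By
Menger's theorem $Z$ has paths $\alpha_0,\dots,\alpha_T$ and
$\beta_0,\dots,\beta_T$ with $\alpha_t,\beta_t\in Z_t$ and
$\alpha_t\ne\beta_t$ for all $t$.

Some segment $\alpha_t,\dots,\alpha_{t+n}$ is a cycle $C$. The path
$\beta_t,\dots,\beta_{t+n-1}$ avoids $C$. Prolong it until it first reaches
$C$. The prolonged path has no repeated vertex, since a repetition would give
a cycle disjoint from $C$. A selection which follows this path and then $C$
has height at least $n$.
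\end{proof}

We say that a ring of length $n$ \emph{splits at} a vertex $y$ if it has
paths $\alpha_0,\dots,\alpha_n$ and $\beta_0,\dots,\beta_n$ with
$\alpha_0=\beta_0=y$ and $\alpha_t\ne\beta_t$ for $1\le t\le n$.

\begin{prop}\label{prop-ring}
Let $D$ be a ring of length $n$ which has no sources and splits at some
vertex. If every terminal component of $D$ containing a fork has period $n$,
then $D$ has an isolating colouring.
\end{prop}

\begin{proof}
Amalgamate until a reduced ring $E$ is reached. We shall show that the height
of a selection is non-constant either on $E$ or on $D$, so that
Lemma~\ref{lem-isolating} applies.

Suppose that $E$ has a fork. Changing a permutation at one point makes it
non-injective, so the selections of $E$ do not all have height $0$. They
cannot all have the same positive height, because the two vertices given by
Lemma~\ref{lem-constant}(ii) would have equal rows.

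Suppose instead that $E$ has no fork. Since it has no sources, its successor
map is a permutation. Thus $D$ is the disjoint union of the preimages of the
orbits of this permutation. Let $Z$ be the preimage of an orbit of length
$m$. We claim that $Z$ is strongly connected. Colour $D$ and $E$ as in
Lemma~\ref{lem-lift}, and let $x,x'\in Z$. Since $D$ has no sources,
$x'=x''w$ for some $x''\in Z$ and some word $w$ of length $\delta$. Choose
$v$ with $\theta(xv)=\theta(x'')$. Then $xvw=x'$, as required.

By Lemma~\ref{lem-lift} applied to $Z$, we have $\det(I-sA_Z)=1-cs^m$ with
$c>0$. Hence $A_Z^j$ has nonzero trace exactly when $m$ divides $j$, and $Z$
has period $m$. If $Z$ contains a fork, then $m=n$ by hypothesis, so
Lemma~\ref{lem-wide} applies to $Z$. If $Z$ contains no fork, then its only
selection has height $0$.

Let $L$ be the greatest height of a selection of $D$. The component in which
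$D$ splits contains a fork and has at least two vertices in every layer, so
$L\ge n$ by Lemma~\ref{lem-wide}(ii). On the other hand, every component has
a selection of height less than $L$. This is clear if the height is
non-constant on the component, and otherwise it follows from
Lemma~\ref{lem-wide}(i) or from the absence of forks. Together these form a
selection of $D$ of height less than $L$.
\end{proof}

%------------------------------------------------------------------------
\section{Circuits}\label{sec-circuits}
%------------------------------------------------------------------------

In this section $G$ is strongly connected and lies over $H$. A \emph{circuit}
of length $n\ge1$ is a sequence $u=(i_0,\dots,i_n)$ of vertices of $H$ with
$i_n=i_0$ and $m_{i_ti_{t+1}}>0$ for all $t$. Vertices may be repeated, and
we extend the sequence periodically to all $t\in\mathbf Z$. Put
$P_u=P_{i_0i_1}\cdots P_{i_{n-1}i_n}$. Let $G_u$ be the ring of length $n$
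whose layer $t$ is a copy of $V_{i_t}$ and whose edges from layer $t$ to
layer $t+1$ are copies of the edges of $G$ from $V_{i_t}$ to $V_{i_{t+1}}$.

\begin{defn}\label{def-admissible}
$G$ is \emph{admissible} over $H$ if, for every circuit $u$ of any length
$n$,
\begin{enumerate}
\item[(A1)] every fork of $G_u$ can be reached from a cycle of $G_u$;
\item[(A2)] every terminal component of $G_u$ which contains a fork has
period $n$.
\end{enumerate}
\end{defn}

We call $u$ a \emph{splitting circuit} if $G_u$ splits at a vertex of layer
$0$.

\begin{lem}\label{lem-nosplit}
If $G$ is not bunchy over $H$ and there is no splitting circuit, then every
colouring has a stable pair.
\end{lem}

\begin{proof}
Let $y\in V_i$ have distinct successors $p,q\in V_j$. Given a path $w$ from
$j$, choose $w'$ so that $ww'$ ends at $i$. Go from $y$ to $p$ and follow the
lift of $ww'$, and do the same with $q$. These two paths lie over one
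circuit, so they meet at some positive time. After that they coincide. Thus
$pww'=qww'$.
\end{proof}

Now suppose that $G$ is admissible and that $u$ is a splitting circuit of
least possible length $n$. We index a path in $G_u$ by consecutive integers,
called times, so that at time $t$ it is in layer $t$. Call $t$ \emph{free} if
$i_t$ occurs only once among $i_0,\dots,i_{n-1}$, and \emph{tied} otherwise.
For tied $t$, let $t^+$ be the least integer greater than $t$ with
$i_{t^+}=i_t$. Then $t^+-t<n$, so $(i_t,\dots,i_{t^+})$ is not a splitting
circuit. This means the following.
\begin{itemize}
\item[$(*)$] Two paths in $G_u$ which are at the same vertex at a tied time
$t$, and which are defined up to time $t^+$, meet at some time in
$(t,t^+]$.
\end{itemize}

Let $\alpha,\beta$ be paths which exhibit the splitting. By $(*)$, the time
$0$ is free. For each vertex $i$ which is repeated in $u$, each $x\in V_i$,
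and each $j$ with $m_{ij}>0$, choose an edge $\sigma(x,j)$ of $G$ from $x$
into $V_j$. We impose one condition: whenever $0<t<n$ is tied and $t^+>n$,
the edges $\sigma(\alpha_t,i_{t+1})$ and $\sigma(\beta_t,i_{t+1})$ are those
used by $\alpha$ and $\beta$ at time $t$. These requirements are consistent,
because such a $t$ is the last occurrence of $i_t$ before $n$ and
$\alpha_t\ne\beta_t$.

Let $D'$ be the ring obtained from $G_u$ by keeping, among the edges which
leave tied layers, only the copies of the edges $\sigma(x,j)$. Let $D$ be the
part of $D'$ which can be reached from a cycle of $D'$. No edge of $D'$
leaves $D$, so $D$ is a ring of length $n$, and it has no sources.

\begin{lem}\label{lem-splits}
The ring $D$ splits at some vertex.
\end{lem}

\begin{proof}
Let $T$ be the number of vertices of $G_u$. Consider the pairs of paths
$\alpha,\beta$ in $G_u$, indexed by $[-T,n]$, which coincide up to time $0$,
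are at distinct vertices at times $1,\dots,n$, and use edges of $D'$ at all
tied times $t<n$ with $t^+>n$. Such pairs exist by (A1) and the choice of
$\sigma$. Take one which uses edges outside $D'$ as few times as possible.

Suppose that one of the paths, say $\alpha$, uses such an edge at time $t$.
Then $t$ is tied, $t\ne0$, and $t^+\le n$. Let $\gamma$ be a path in $D'$
starting from $\alpha_t$, and let $t'$ be the first time after $t$ at which
$\gamma$ meets $\alpha$ or $\beta$. By $(*)$ we have $t'\le t^+$.

If $t>0$, then $\gamma_{t'}=\alpha_{t'}$. Otherwise the path which follows
$\gamma$ until $t'$ and then follows $\beta$ would miss $\alpha$ throughout
$(t,t^+]$, contrary to $(*)$. If $t<0$, then $t'\le0$. Otherwise $\gamma$
would join one of the two paths at time $t'$, and by following that one we
would miss the other throughout $(t,t^+]$.

In either case we can substitute $\gamma$ for $\alpha$ on $[t,t']$, making
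the same change in $\beta$ if $t<0$. The new pair is of the same kind and
uses fewer edges outside $D'$, a contradiction. So both paths lie in $D'$.
Their common part has length $T$ and hence contains a cycle. Thus they lie in
$D$ from time $0$ on.
\end{proof}

\begin{lem}\label{lem-period}
Every terminal component of $D$ which contains a fork has period $n$.
\end{lem}

\begin{proof}
Let $Z$ be such a component, of period $m$, and let $\phi:Z\to\mathbf Z/m$
increase by $1$ along the edges of $Z$. Let $\eta$ be an infinite path in
$G_u$ with $\eta_t\in Z$. We claim that there is a first time $t'>t$ with
$\eta_{t'}\in Z$, and that
$$\phi(\eta_{t'})=\phi(\eta_t)+t'-t.$$

This is clear if $t$ is free. If $t$ is tied, let $\gamma$ be a path in $Z$
starting from $\eta_t$. By $(*)$ it meets $\eta$ again, so $t'$ exists. Let
$\eta'$ follow $\eta$ until $t'$ and then follow edges of $Z$. By $(*)$ it
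meets $\gamma$ at some time $t''>t$, and $t''\ge t'$ by the choice of $t'$.
Hence
$$\phi(\eta_{t'})+t''-t'=\phi(\gamma_{t''})=\phi(\eta_t)+t''-t,$$
which proves the claim.

It follows that the vertices which can be reached from $Z$ in $G_u$ form a
terminal component of $G_u$. This component contains a fork, and its closed
paths at any vertex of $Z$ have lengths divisible by $m$. By (A2), $m$
divides $n$. Since $D$ is a ring of length $n$, also $n$ divides $m$.
\end{proof}

\begin{prop}\label{prop-stable}
If $G$ is admissible over $H$ and is not bunchy over $H$, then some colouring
has a stable pair.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-nosplit} we may assume that there is a splitting circuit,
and construct $D'$ and $D$ as above. By Lemmas~\ref{lem-splits}
and~\ref{lem-period} and Proposition~\ref{prop-ring}, $D$ has an isolating
colouring. Let $x,v,v'$ be as in the definition of such a colouring, and
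extend the colouring to $D'$ in any way.

We transfer it to $G$. If $i$ is repeated in $u$ and $m_{ij}>0$, fix one edge
of $H$ from $i$ to $j$, and make it the colour of $\sigma(z,j)$ for every
$z\in V_i$. If $t$ is free, identify the letters of layer $t$ with the edges
from $i_t$ to $i_{t+1}$, and copy the colouring of that layer. No edge of $G$
is coloured twice, because $i_t$ occurs only once in $u$. Complete these
choices to a colouring of $G$. Words of $D'$ are now paths in $H$, and they
act in the same way on $D'$ and on $G$.

Let $T$ be the number of vertices of $D'$. Since $D$ has no sources,
$x=x_0w$ for some vertex $x_0$ and some word $w$ of $D'$ of length $T$.
Choose a minimal image $A_0$ of $G$ containing $x_0$, and put $A=A_0w$. This
is a minimal image containing $x$. Each of its elements is the end of a path
of length $T$ in $D'$, so $A$ is contained in $D$.

No other element of $A$ can be merged with $x$. Hence $v$ and $v'$ agree on
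$A\setminus\{x\}$ and differ at $x$. Both are injective on $A$, so the
minimal images $Av$ and $Av'$ have symmetric difference $\{xv,xv'\}$. By
Lemma~\ref{lem-images} this is a stable pair.
\end{proof}

%------------------------------------------------------------------------
\section{Synchronizing factors}\label{sec-factors}
%------------------------------------------------------------------------

\begin{lem}\label{lem-inherit}
Let $G\to K\to H$ be right resolvers. If $G$ is admissible over $H$, then so
is $K$. If $u$ is a circuit of length $n$ and all terminal components of
$G_u$ have period $n$, then the same is true of $K_u$.
\end{lem}

\begin{proof}
For each circuit $u$ there is an induced right resolver $G_u\to K_u$, and
every vertex over a fork is a fork. Thus (A1) passes to $K$. The preimage of
a terminal component $Z$ of $K_u$ contains a terminal component $Z'$ of
$G_u$. By lifting paths we see that $Z'$ maps onto $Z$. So $Z'$ contains a
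fork if $Z$ does. The period of $Z$ is a multiple of $n$ which divides the
period of $Z'$, and both statements follow.
\end{proof}

\begin{thm}\label{thm-main}
Let $G$ be strongly connected and admissible over $H$. Then there are right
resolvers $G\to K\to H$, whose composition has the given vertex map, such
that the first is synchronizing and $K$ is bunchy over $H$.
\end{thm}

\begin{proof}
We use induction on the number of vertices of $G$. If $G$ is bunchy over $H$,
take $K=G$. Otherwise Proposition~\ref{prop-stable} and
Lemma~\ref{lem-quotient} give a smaller synchronizing factor of $G$ which
lies over $H$. It is strongly connected, and it is admissible by
Lemma~\ref{lem-inherit}. Apply the inductive hypothesis to it and compose.
\end{proof}

\begin{cor}\label{cor-conj}
Let $G$ be strongly connected.
\begin{enumerate}
\item[(i)] If $G$ is admissible over some bunchy graph, then $G$ has a bunchy
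synchronizing factor.
\item[(ii)] If $G$ is admissible over $M(G)$, then $G$ has exactly one
minimal synchronizing factor up to isomorphism, and this factor is bunchy.
\end{enumerate}
\end{cor}

\begin{proof}
A graph which is bunchy over a bunchy graph is bunchy, so (i) is immediate.

In (ii), every synchronizing factor of $G$ is admissible over $M(G)$ by
Lemma~\ref{lem-inherit}. A right resolver which is bijective on vertices is
an isomorphism, so the minimal factors are bunchy by
Theorem~\ref{thm-main}. The step from here to uniqueness is due to MacDonald
\cite{macdonald}, and we include an argument.

Let $K,K'$ be minimal synchronizing factors, with vertex maps $\psi,\psi'$.
Colour $G$ over $M(G)$ by a composition whose first map is the synchronizing
right resolver onto $K$, and colour $K'$ in any way. Since $K'$ is bunchy,
$\psi'(xw)=\psi'(x)w$ for all $x$ and $w$. If $\psi(x)=\psi(y)$, then $x$
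and $y$ are stable, and hence so are $\psi'(x)$ and $\psi'(y)$. By
Lemma~\ref{lem-quotient} and the minimality of $K'$, we get
$\psi'(x)=\psi'(y)$. By symmetry $\psi$ and $\psi'$ have the same fibres. The
fibres determine the numbers of edges in the factor, so $K\cong K'$.
\end{proof}

\begin{cor}\label{cor-spectral}
Let $G$ be strongly connected and lie over $H$. Suppose that no $P_{ij}$ has
a zero column, and that for every circuit $u$ the only eigenvalue of $P_u$ of
modulus one is $1$, with any multiplicity. Then $G$ has a synchronizing
colouring over $H$.
\end{cor}

\begin{proof}
The first hypothesis says that the rings $G_u$ have no sources, which gives
(A1). A terminal component of $G_u$ of period $pn$ gives $P_u$ the eigenvalue
$e^{2\pi i/p}$, by the Perron--Frobenius theorem. So every terminal component
has period $n$, and (A2) holds. Let $K$ be as in Theorem~\ref{thm-main}. It
suffices to show that $K\to H$ is synchronizing.

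Choose a closed path $w$ of positive length in $H$ which maps a fibre of $K$
onto a minimal image $A$. Then $w$ permutes $A$. Suppose that $A$ contains
distinct vertices $x,x'$. Choose $x''\in A$ with $x''w=x'$, and a path $w'$
with $xw'=x''$. Then $w'w$ permutes $A$ and does not fix $x$. Let $u$ be the
circuit traced by $w'w$, of length $n$. The ring $K_u$ has no forks, so the
orbit of $x$ is a terminal component of period greater than $n$. This
contradicts Lemma~\ref{lem-inherit}. Thus $|A|=1$. Since $H$ is strongly
connected, every fibre of $K$ can be mapped to a single vertex.
\end{proof}

%------------------------------------------------------------------------
\section{Examples}\label{sec-examples}
%------------------------------------------------------------------------

\begin{ex}\label{ex-simultaneous}
Several graphs can be road coloured with one set of choices. Let $Y$ be a
finite set, and let $f_{j,c}:Y\to Y$ be maps for $1\le j\le q$ and
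$1\le c\le d$. Let $B_j$ be the average over $c$ of the 0-1 matrices of the
maps $f_{j,c}$. Suppose that $\sum_jB_j$ is irreducible, that no $B_j$ has a
zero column, and that no product of the $B_j$ has an eigenvalue of modulus
one other than $1$. Then there are permutations $\tau_y$ of
$\{1,\dots,d\}$, for $y\in Y$, \emph{which do not depend on $j$}, such that
some composition of the maps
$$y\mapsto f_{j,\tau_y(c)}(y)$$
is constant.

Indeed, let $H$ have vertices $a,b,1,\dots,q$, with $d$ edges from $a$ to $b$
and single edges from $b$ to $j$ and from $j$ to $a$. Let $V_a$ and the $V_j$
be copies of $Y$, and let $V_b=Y\times\{1,\dots,d\}$. Join $y\in V_a$ to
every $(y,c)$, join $(y,c)$ to $f_{j,c}(y)\in V_j$, and join $y\in V_j$ to
$y\in V_a$. A colouring is exactly a family $(\tau_y)$. Every $P_u$ has the
same nonzero eigenvalues as a product of the $B_j$, so
Corollary~\ref{cor-spectral} applies. The case $q=1$ is the road colouring
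theorem.
\end{ex}

\begin{ex}
None of the matrices in Example~\ref{ex-simultaneous} need be irreducible.
Let $m\ge1$ and $Y=\{0,\dots,m\}\times\{0,1,2,3\}$. Put $\rho_1=(01)(23)$ and
$\rho_2=(12)(30)$, and for $j=1,2$ define
$$f_{j,1}(z,k)=(\max(z-1,0),k),\qquad f_{j,2}(z,k)=(m,\rho_j(k)).$$
Both $B_1$ and $B_2$ are reducible, but neither has a zero column and their
sum is irreducible. Every terminal component of the graph of a product
contains a vertex $(0,k)$, at which there is a loop. So the hypotheses hold.
The given maps induce permutations of the second coordinate, and hence do not
themselves generate a constant map.
\end{ex}

\begin{ex}\label{ex-limit}
The condition on periods cannot be removed from
Proposition~\ref{prop-ring}. Let $Z$ have vertices $z,p,q$, with one edge
from $z$ to each of $p$ and $q$, and two edges from each of $p$ and $q$ to
$z$. Two disjoint copies of $Z$ form a ring of length $1$ which has no
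sources and splits at $z$. However it is coloured, the two copies are
isomorphic as coloured graphs. If $xv\ne xv'$, then the same is true of the
counterpart of $x$ in the other copy, which cannot be merged with $x$. So no
colouring is isolating.
\end{ex}

The graph in Example~\ref{ex-limit} is not strongly connected, so it limits
the method without contradicting either conjecture. It remains open whether
the conjectures hold when some circuit has a fork which cannot be reached
from a cycle, or a terminal component of larger period which contains a fork.
For such graphs our argument may not find a suitable circuit whose relevant
colours can be chosen independently. An analogue of Lemma~\ref{lem-top} in
which one choice governs several layers at once would be a natural next step.

\end{document}
```
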